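\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Which exclusive reactions determine\\ the nucleon distribution amplitude?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\noindent
Hard exclusive reactions have long been proposed as a way to measure the
three-quark distribution amplitude of the nucleon. We prove that no finite
set of form factors and fixed-angle two-body reactions with real particles
determines it, at any finite order of the collinear expansion. At least two
kinematic ratios are necessary. We then show that two are sufficient: at
leading order, backward lepton-pair electroproduction on the proton and
neutron fixes a generic distribution amplitude up to its sign.

\section{Introduction}

At large momentum transfer, an exclusive amplitude is the convolution of a
calculable kernel with distribution amplitudes (DAs) \cite{LB}. In their
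account of the ELFE project, Frois and Pire \cite{FP} built an experimental
strategy on this property: measure several reactions, and extract the DAs by
comparing them. For the nucleon this is a nonlinear inverse problem for a
function of two momentum fractions. To our knowledge, neither uniqueness nor
its failure has been established for it. The closest work is the following.

\begin{itemize}
\item Gousset and Pire \cite{GP} proposed to fit a truncated polynomial
expansion of the DA to the angular distribution of Compton scattering. The
Born amplitudes have been computed for model DAs \cite{BD}, and the Dirac
form factor is known at one loop \cite{NLO}.

\item Hoodbhoy, Ji and Yuan \cite{HJY} expressed generalized parton
distributions (GPDs) at large $t$ through the nucleon DA and proposed them as
a constraint on its shape. They did not address uniqueness.

\item Bertone {\it et al.} \cite{shadow} constructed ``shadow'' GPDs, which
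are invisible in deeply virtual Compton scattering at one loop. They compared
$O(N^2)$ polynomial coefficients with $O(N)$ explicitly computed constraints,
and expected the argument to extend to any finite order. That problem is
linear, and remains under study \cite{recent}.

\item Backward Compton scattering is described by transition distribution
amplitudes \cite{TDA}. For mesons, these have a perturbative limit which is
linear in the DA \cite{PSSW}.
\end{itemize}

We use the counting idea of Ref.~\cite{shadow}, in a form that needs no
explicit kernel, and a baryonic version of the limit of Ref.~\cite{PSSW}.
They lead to the following rule.

\begin{center}
{\em One kinematic ratio is never enough to determine the nucleon DA.\\
Two suitably chosen ratios are.}
\end{center}

\section{The extraction problem}

The DA is a real function on the triangle $x_i\ge0$, $x_1+x_2+x_3=1$, with
measure $[dx]=dx_1dx_2$. We write $\bar x_i=1-x_i$ and
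\begin{equation}
\phi=x_1x_2x_3\,\chi(x),\qquad
\tilde\phi(x_1,x_2,x_3)=\phi(x_3,x_2,x_1).
\end{equation}
We take $\chi$ smooth on the closed triangle and include the decay constant
in it. The asymptotic DA has constant $\chi$. Let ${\cal P}_N$ be the space
of DAs whose $\chi$ is a polynomial of degree at most $N$. Its dimension is
$(N+1)(N+2)/2$. The quark helicities are $\uparrow\downarrow\uparrow$, and
the three flavor assignments are listed in table~\ref{tab} \cite{BD}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline\hline
$f$ & $\Phi_f$ & proton $(e_1,e_2,e_3)$ & neutron $(e_1,e_2,e_3)$\\ \hline
1 & $\phi$ & $(2,2,-1)$ & $(-1,-1,2)$\\
2 & $\tilde\phi$ & $(-1,2,2)$ & $(2,-1,-1)$\\
3 & $\phi+\tilde\phi$ & $(2,-1,2)$ & $(-1,2,-1)$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Valence components, with charges in units of $e/3$. A sign in
$\Phi_3$, which cancels between the initial and final states, is omitted.}
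\label{tab}
\end{table}

Throughout, the data are the complex helicity amplitudes themselves. Each
depends on an overall scale and on $k$ dimensionless ratios $\tau$. Form
factors have $k=0$. Real Compton scattering, $\gamma\gamma\to N\bar N$, meson
photoproduction and hard elastic scattering have $k=1$. Virtual photons
provide further ratios.

\section{Fixed-angle reactions: a counting rule}

Let $v\in\mathbb R^d$ collect the momentum fractions and Feynman parameters
of a graph, which fill a bounded polytope. Its contribution is built from
\begin{equation}
I_\lambda[Q](\tau)=\int dv\;Q(v)\,S_\lambda(v,\tau),\qquad
S_\lambda=\prod_j[f_j(v,\tau)]^{\lambda_j}.
\label{int}
\end{equation}
The $f_j$ are real polynomials, and $[f]^\lambda$ means either
$(f+i0)^\lambda$ or $\theta(f)f^\lambda$. The faces of the polytope are among
the factors of the second kind. The polynomial $Q$ is a fixed numerator times
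the DAs. Any mesons in the reaction are given fixed polynomial DAs.

We use the theorem that $S_\lambda$ continues from large
${\rm Re}\,\lambda_j$ to a meromorphic family of distributions, with poles on
a locally finite set of hyperplanes \cite{BGA}. We let $\tau$ range over a
bounded open set.

By a {\em finite-order amplitude} we mean a finite combination, with known
smooth functions of $\tau$ as coefficients, of iterated Laurent coefficients
of integrals (\ref{int}) in the regulators. This is the form given by
dimensional or analytic regularization. Collinear subtractions keep this
form: in the light-ray representation they replace the arguments of the
kernel by polynomials in $x$ and in further bounded parameters. The Born
integrals of Compton scattering, which are finite \cite{BD}, are the simplest
example. At fixed order the energy enters through an overall power and a
polynomial in $\ln(s/\mu^2)$. We count each coefficient of this polynomial as
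a separate amplitude.

\medskip\noindent
{\bf Theorem 1.} {\em Take any finite list of finite-order amplitudes with
$k\le1$, known exactly for all $\tau$, and any finite list of linear moments
of $\phi$. There are constants $C,c>0$ such that the following holds for all
large $N$.
\begin{description}
\item[a)] For every $\phi\in{\cal P}_N$ outside a proper algebraic subset,
the DAs in ${\cal P}_N$ with the same data form, near $\phi$, a manifold of
dimension at least $N^2/2-CN$.
\item[b)] Fix a polynomial DA $\phi_0$ with $\chi_0>0$ on the closed triangle.
There is $\delta\in{\cal P}_N$ with $\sup|\delta/\phi_0|=1$ such that the two
nonnegative DAs $\phi_0\pm\delta$ give identical data.
\item[c)] Let the DAs also evolve with leading logarithms resummed.
Statements a) and b) remain true at any fixed finite set of scales. Over a
whole bounded interval of scales, $\delta$ can be chosen so that the two sets
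of amplitudes, averaged with any smooth test function of $\tau$, differ by
$O(e^{-cN\ln N})$.
\end{description}}

The proof rests on a bound on the number of independent integrals. Its first
step is Bernstein's dimension argument for holonomic modules
\cite{Bernstein}, whose relevance to Feynman integrals is well known
\cite{masters}.

\medskip\noindent
{\bf Lemma.} {\em For a fixed iterated Laurent coefficient, the distributions
obtained from (\ref{int}) with $\deg Q\le n$ span a space of dimension
$O(n^k)$.}

\medskip\noindent
{\em Proof.} First take $\lambda$ generic. Let $g$ be the degree of
$f=\prod f_j$. Let $U_n$ be the space of distributions
$Q(v,\tau)S_{\lambda-n}$ with $\deg Q\le(g+1)n$, where $n$ is subtracted from
every $\lambda_j$. Since $S_{\lambda-n}=fS_{\lambda-n-1}$, we have
\begin{equation}
U_n\subset U_{n+1},\qquad \partial_{v_i}U_n\subset U_{n+1},\qquad
\dim U_n\le C_0n^{d+k}.
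\label{filt}
\end{equation}
Also $QS_\lambda\in U_n$ whenever $\deg Q\le n$.

Let $U'_n$ be the image of $U_n$ under $\int dv_1$. The support in $v$ is
compact, so $\partial_{v_1}$ is injective and its image integrates to zero.
Hence $\dim U'_n\le\dim U_n-\dim U_{n-1}$. The spaces $U'_n$ increase with
$n$, and therefore
\begin{equation}
n\dim U'_n\le\sum_{i=n+1}^{2n}\dim U'_i\le\dim U_{2n}\le2^{d+k}C_0n^{d+k}.
\end{equation}
Thus $U'_n$ obeys (\ref{filt}) with $d-1$ in place of $d$. After $d$
integrations, the map $Q\mapsto I_\lambda[Q]$ on polynomials of degree at
most $n$ has rank at most $\nu=C_1n^k$, with an integer $C_1$ independent of
$\lambda$. Its minors of size $\nu+1$, formed with test functions, then
vanish identically in $\lambda$.

Now expand in one regulator $\epsilon$. The order $p$ of the pole is bounded
by that of $S_\lambda$, whatever $Q$ is. The series $\epsilon^pI[Q]$ generate
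a finitely generated, torsion-free module over $\mathbb C[[\epsilon]]$. It is
therefore free, and the vanishing minors show that its rank is at most $\nu$.
Its quotient by $\epsilon^{p+m+1}$ has dimension at most $(p+m+1)\nu$. The
coefficient of $\epsilon^m$ in $I[Q]$ is a linear function on this quotient,
so it too has rank $O(n^k)$. We repeat this step for each regulator, holding
the remaining ones generic. \hfill$\Box$

\medskip\noindent
{\em Proof of Theorem 1.} For DAs in ${\cal P}_N$, $\deg Q=O(N)$. By the
lemma, all the data lie in a real vector space $W_N$ of dimension at most
$CN$. This remains true if different elements of ${\cal P}_N$ are put on the
different nucleon legs. The data thus define a polynomial map
${\cal D}:{\cal P}_N\to W_N$.

Its Jacobian has maximal rank outside a proper algebraic subset, and the
constant rank theorem gives a).

The map $\delta\mapsto{\cal D}(\phi_0+\delta)-{\cal D}(\phi_0-\delta)$ is
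continuous and odd on the unit sphere of the norm $\sup|\delta/\phi_0|$. When
$\dim{\cal P}_N>\dim W_N$ it has a zero, by the Borsuk--Ulam theorem. This
gives b).

For c), write $\phi(t)=e^{-tH}\phi$, where $0\le t\le t_1$ is the usual
evolution variable. The one-loop operator $H$ preserves ${\cal P}_N$ and is
self-adjoint for the norm $\|\phi\|^2=\int[dx]\,\phi^2/(x_1x_2x_3)$. Its
eigenvalues there lie between $0$ and $O(\ln N)$ \cite{LB,BDKM}. Each
additional scale therefore adds one more copy of $W_N$, which proves the
first assertion.

For the second, let $F(t)$ be the difference of the data for the evolved DAs
$\phi_0\pm\delta$. Every derivative $F^{(j)}(0)$ lies in $W_N$ and is odd in
$\delta$. By the Borsuk--Ulam theorem we can cancel the first
$J=\lfloor N/4C\rfloor$ of them at once.

After averaging over $\tau$, each kernel is a distribution of finite order.
By Markov's inequality it is bounded on ${\cal P}_N$ by a power of $N$ times
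the norms of the DAs. Each derivative in $t$ costs a factor $O(\ln N)$.
Taylor's formula then gives
\begin{equation}
|F(t)|\le N^{C'}\,\frac{(C't_1\ln N)^J}{J!}=O(e^{-cN\ln N}).
\end{equation}
\hfill$\Box$

The same count applies to a hadron with $n_v$ valence constituents, whose DA
has of order $N^{n_v-1}$ coefficients. It requires $k\ge n_v-1$: two ratios
for a baryon, and five for the deuteron.

\section{Backward lepton pairs: a probe with two ratios}

Consider $\gamma^*(q)+N(P)\to\gamma^*(q')+N(P')$, where the final photon
decays into a lepton pair. With $Q^2=-q^2$ and $u=(P-q')^2$, we take
\begin{equation}
\Lambda_{QCD}^2\ll q'^2,\,-u\ll Q^2\sim s .
\end{equation}
The final photon is almost collinear with the target, $q'\simeq zP+q_T$. The
two ratios are
\begin{equation}
\zeta=1-z\simeq x_B,\qquad w=\frac{q'^2}{q'^2-u},\qquad 0<w<z<1 .
\end{equation}
By the leading-order amplitude we mean the convolution of the DAs with the
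leading term of the Born kernel in this limit.

A small denominator occurs only when an incoming quark $j$ emits $q'$ before
any other interaction. It is
\begin{equation}
(x_jP-q')^2=(q'^2-u)(w-x_j).
\end{equation}
Use transverse polarizations with $P'\cdot\varepsilon=0$. For the
longitudinal one, current conservation allows
$\varepsilon=-\sqrt{q'^2}\,P'/(P'\cdot q')$. All other attachments of the
photon are then power suppressed. Keeping the large spinor component,
\begin{equation}
(x_j\!\not\!P-\not\!q\,')\not\!\varepsilon^{\,*}u(P)\simeq-\frac2z\,u(P)\times
\begin{cases}
\sqrt{q'^2}\,(x_j-z)&\text{longitudinal},\\[1mm]
(q_T\cdot\varepsilon_T^*)\,(x_j-z+z\delta_j)&\text{transverse}.
\end{cases}
\label{split}
\end{equation}
Here $\delta_j=1$ if the photon and quark helicities have the same sign, and
$\delta_j=0$ otherwise.

To obtain the transverse case, commute $\not\!\!\varepsilon^{\,*}$ to the left
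and use $zP\cdot\varepsilon^*=-q_T\cdot\varepsilon^*_T$. The remaining term
$\not\!\!\varepsilon^{\,*}_T\!\not\!q_Tu$ vanishes for equal helicities and
equals $2q_T\cdot\varepsilon_T^*\,u$ for opposite ones.

Divide out the known factors and subtract the longitudinal amplitude from a
transverse one. Only the term $z\delta_j$ survives. This gives two
amplitudes, ${\cal A}_\uparrow$ and ${\cal A}_\downarrow$, in which the
emitting quark has definite helicity.

After the emission, the quarks carry fractions $\xi_j=x_j-z$ and $\xi_l=x_l$
for $l\ne j$, whose sum is $\zeta$. They absorb $q$ through the Born kernel
of the Dirac form factor, evaluated at $\xi/\zeta$. Define
\begin{equation}
a=\frac1{x_3\bar x_1^2},\quad b=\frac1{x_2\bar x_1^2},\quad
r=\frac1{x_2x_3\bar x_3},\quad m=\frac1{x_1x_3\bar x_1},
\end{equation}
and let a prime on these functions denote the exchange $1\leftrightarrow3$.
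Up to normalization, this kernel is \cite{LB,HJY}
\begin{align}
T(x,y)={}&e_1\big[a(x)a(y)+b(x)b(y)-r(x)\big(a(y)+b(y)\big)\big]
+e_3\big[1\leftrightarrow3\big]\nonumber\\
&+e_2\,m'(x)m(y)+(x\leftrightarrow y).
\end{align}

The final nucleon therefore enters only through the moments $A,B,R,M$ and
$A',B',R',M'$, where $A=\int[dx]\,a\phi$ and so on. Because
$m+r'=m'+r=1/(x_1x_2x_3)$, they obey
\begin{equation}
M-M'=R-R'.
\label{rel}
\end{equation}
We denote by ${\bf c}[\phi]$ the seven independent moments, and put
\begin{equation}
\alpha=2A-R,\quad\beta=2B-R,\quad S=A+B,\quad D=\beta-\alpha,\quad
\kappa=S-M',
\end{equation}
with similar definitions for primed quantities. For the three rows of
table~\ref{tab}, a moment $X_f$ takes the values $X$, $X'$, $X+X'$, and
$X'_f$ takes the values $X'$, $X$, $X+X'$. Integration over $y$ gives
\begin{equation}
K_f=e_1(\alpha_fa+\beta_fb-S_fr)+e_3(\alpha'_fa'+\beta'_fb'-S'_fr')
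+e_2(M'_fm+M_fm').
\end{equation}

This function is homogeneous of degree $-3$. We drop a factor $\zeta^3$ and
evaluate it at $\xi$, reading $\bar\xi_l$ as $\zeta-\xi_l$. Quarks 1 and 3
contribute equally as emitters, so that
\begin{equation}
{\cal A}_\downarrow=\int_0^1dx_2\,\frac{G_2(x_2,\zeta)}{w-x_2},\qquad
{\cal A}_\uparrow=2\int_0^1dx_3\,\frac{G_3(x_3,\zeta)}{w-x_3},
\label{amp}
\end{equation}
\begin{equation}
G_j(x_j,\zeta)=\sum_fe_j\int_0^\sigma dx_1\,\Phi_f(x)K_f(\xi),\qquad
\sigma=1-x_j,\quad\xi_j=\zeta-\sigma .
\end{equation}
These integrals converge and are analytic for $\zeta,w\notin[0,1]$. The
Feynman prescription selects the boundary value at $\zeta-i0$, $w+i0$.

\section{Reconstruction of the distribution amplitude}

\noindent
{\bf Theorem 2.} {\em Suppose that $\chi(0,1,0)\ne0$ and that at least one of
the following conditions holds:
\begin{description}
\item[i)] $\alpha+nD\ne0$ and $M-nD\ne0$ for every integer $n\ge1$;
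\item[ii)] $\kappa^2<4\alpha M$.
\end{description}
Let $\psi$ be any other DA with $\psi/(x_1x_2x_3)$ smooth. If it gives the
same amplitudes (\ref{amp}) as $\phi$, on the proton and the neutron, in some
open set of physical $(\zeta,w)$, then $\psi=\pm\phi$.}

\medskip
For $\phi=x_1x_2x_3$ all eight moments equal $1/4$, so $D=0$ and
$\alpha=M=\kappa=1/4$. Both conditions hold. By i), the exceptional DAs lie
in a countable union of proper hyperplanes, and have measure zero in every
${\cal P}_N$. By ii), a whole neighborhood of the asymptotic DA is covered.
The DA $\psi$ need not be close to $\phi$.

\medskip\noindent
{\em Proof.} An analytic function is determined by its boundary values on an
open set, so the data fix (\ref{amp}) for all $\zeta,w\notin[0,1]$. The
discontinuity in $w$ gives $G_2$ and $G_3$. At fixed $x_j$ we then take the
discontinuity in $\zeta$ across $(0,\sigma)$, defined as
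$[G(\zeta-i0)-G(\zeta+i0)]/2\pi i$. For an integrand $g(x_1)/(\zeta-x_1)$ it
equals $g$ at $x_1=\zeta$. For $g(x_1)/(\zeta-x_1)^2$ it equals $-dg/dx_1$.
The rest of the proof has three steps.

\medskip\noindent
{\bf 1. The moments are fixed up to a common factor.}
The symmetry $1\leftrightarrow3$ gives
\begin{equation}
G_2=2\sum_f\int_0^\sigma dx_1\,\Phi_f
\big[e_1e_2(\alpha_fa+\beta_fb-S_fr)+e_2^2M'_f\,m\big],
\label{G2}
\end{equation}
where now
\begin{align}
a&=\frac1{x_3(\zeta-x_1)^2},&b&=\frac1{(\zeta-\sigma)(\zeta-x_1)^2},
\nonumber\\
r&=\frac1{(\zeta-\sigma)x_3(\zeta-x_3)},&m&=\frac1{x_1x_3(\zeta-x_1)}.
\end{align}
Let $x_2\to1$ with $\eta=\zeta/\sigma<0$ fixed. Then
$\Phi_f/(x_1x_2x_3)\to n_f\chi_*$, where $n_f=1,1,2$ and
$\chi_*=\chi(0,1,0)$. With $L=\ln[\eta/(\eta-1)]$, the integrals of
$x_1x_3a$ and $x_1x_3r$ both equal $1/(\eta-1)-L$. The other two are also
elementary, and
\begin{equation}
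G_2\to2\chi_*\left[U\Big(\frac1{\eta-1}-L\Big)
+V\,\frac{(2\eta-1)L-2}{\eta-1}+WL\right].
\end{equation}
Table~\ref{tab} gives
\begin{align}
U^p&=-6(\alpha'-S'),&V^p&=-6\beta',&W^p&=6(M+M'),\nonumber\\
U^n&=U^p-3(\alpha-S),&V^n&=V^p-3\beta,&W^n&=9(M+M').
\end{align}
The three functions of $\eta$ are linearly independent. The data therefore
fix $\chi_*$ times each of
\begin{equation}
\beta,\quad\beta',\quad\alpha-S,\quad\alpha'-S',\quad M+M'.
\label{five}
\end{equation}

In $G_3$, only $a$, $b$, $r'$ and $m$ produce a cut in $\zeta$. On the cut
$\xi_3=-x_2$, and the discontinuity is
\begin{equation}
\rho_3=\sum_fe_3\left[e_1\alpha_f\frac{\partial\Phi_f}{x_2}
-e_1\beta_f\,\partial\frac{\Phi_f}{x_2}
-(e_3S'_f+e_2M'_f)\frac{\Phi_f}{x_1x_2}\right],
\end{equation}
with $\partial=d/dx_1$ at fixed $x_3$. Let $x_1\to0$ and then $x_3\to0$. We
find
\begin{equation}
-\frac{\rho_3}{x_3}\to\chi_*\sum_fn_fe_3\,(e_1D_f+e_3S'_f+e_2M'_f).
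\end{equation}
This equals $3\chi_*Y^p$ for the proton and $3\chi_*Y^n$ for the neutron,
where
\begin{equation}
Y^p=2(D+D')+4S+3S'-2M',\qquad Y^n=S+2S'-M-2M'.
\label{two}
\end{equation}

The seven linear forms (\ref{five}) and (\ref{two}) are independent. Indeed,
if those in (\ref{five}) vanish, then $R=2B$, $A=3B$, $S=4B$ and $D=-4B$, and
likewise for the primed moments. By (\ref{rel}), $M=-M'=B-B'$. It follows that
\begin{equation}
Y^p=10B+2B',\qquad Y^n=5B+7B',
\end{equation}
and these vanish together only for $B=B'=0$. The data thus determine the
vector $\chi_*{\bf c}[\phi]$.

Under the hypotheses this vector is not zero. Consequently
${\bf c}[\psi]=\gamma\,{\bf c}[\phi]$ for some real $\gamma\ne0$.

\medskip\noindent
{\bf 2. The double discontinuity is a local expression in the DA.}
From (\ref{G2}) and table~\ref{tab},
\begin{equation}
\frac{G_2^p-G_2^n}6=\int_0^\sigma dx_1
\big[\phi\,(\alpha a+\beta b-Sr)-m\,(M\phi+M'\tilde\phi)\big].
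\end{equation}
Exchange $x_1$ and $x_3$ in the term containing $r$, and use
$\zeta-\sigma=-x_3$ on the cut. The discontinuity $\rho$ of this combination
satisfies
\begin{equation}
\boxed{\;x_3\,\rho=D\,\partial\phi
-\Big(\frac\alpha{x_3}+\frac M{x_1}\Big)\phi+\frac\kappa{x_1}\,\tilde\phi\;}
\label{local}
\end{equation}
at the point $x_1=\zeta$, $x_2=w$. Here $\partial=d/dx_1$ at fixed $x_2$.
These points fill the whole triangle.

The right-hand side is linear in ${\bf c}$ and linear in $\phi$. By step 1,
the difference $\Delta=\gamma\psi-\phi$ therefore solves, on every segment of
fixed $x_2$,
\begin{equation}
D\,\partial\Delta=\Big(\frac\alpha{x_3}+\frac M{x_1}\Big)\Delta
-\frac\kappa{x_1}\,\tilde\Delta ,
\label{hom}
\end{equation}
with the constants of $\phi$. It is smooth and vanishes at both ends of the
segment.

\medskip\noindent
{\bf 3. The homogeneous equation has only the zero solution.}
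Assume ii). Multiply (\ref{hom}) by $\Delta$ and integrate over the segment.
The derivative term drops out. With $X_i=\int dx_1\,\Delta^2/x_i$, the
Cauchy--Schwarz inequality gives
\begin{equation}
|\alpha X_3+MX_1|\le|\kappa|\sqrt{X_1X_3}.
\end{equation}
Since $\alpha$ and $M$ have the same sign, the left-hand side is at least
$2\sqrt{\alpha MX_1X_3}$. Hence $\Delta=0$.

Assume i) instead. Let $n_1,n_3\ge1$ be the orders of vanishing of $\Delta$
at $x_1=0$ and $x_3=0$. If $n_3$ is finite and $n_3\le n_1$, the terms of
order $x_3^{n_3-1}$ in (\ref{hom}) give $\alpha+n_3D=0$. If $n_1<n_3$, the
terms of order $x_1^{n_1-1}$ give $M-n_1D=0$. Both are excluded, so $\Delta$
vanishes to infinite order at both ends. Two cases remain.

\begin{itemize}
\item If $D\ne0$, equation (\ref{hom}) and its reflection form a first-order
system for ${\bf y}=(\Delta,\tilde\Delta)$, with
$|\partial{\bf y}|\le C|{\bf y}|/x_1$ near $x_1=0$. A nonzero solution is then
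bounded below by a power of $x_1$, which is a contradiction.

\item If $D=0$, the two equations are algebraic, with determinant
\[
\Big(\frac\alpha{x_3}+\frac M{x_1}\Big)\Big(\frac\alpha{x_1}+\frac M{x_3}\Big)
-\frac{\kappa^2}{x_1x_3}.
\]
It is not identically zero, because $\alpha M\ne0$. So $\Delta=0$ by
continuity.
\end{itemize}

We have shown that $\phi=\gamma\psi$. Taking moments gives
${\bf c}[\phi]=\gamma^2{\bf c}[\phi]$, and so $\gamma=\pm1$. \hfill$\Box$

\medskip
The proof is also a reconstruction procedure. One corner of the triangle
supplies the moments up to a factor. Equation (\ref{local}) is then solved
along each segment. The remaining factor follows from requiring that the
solution reproduce the moments.

\section{CONCLUSIONS}

The strategy of Ref.~\cite{FP} can succeed in principle, but only with the
right reactions. Form factors and real Compton scattering leave all but a
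fraction $O(1/N)$ of the polynomial coefficients undetermined. Adding loop
orders, further reactions with one ratio, or finitely many lattice moments
does not change this. Backward lepton-pair electroproduction has the minimal
number of ratios, and determines a generic DA at leading order. The mass of
the pair is essential: for a real final photon $w=0$, and Theorem 1 applies
again.

These results have limits.

\begin{itemize}
\item Theorem 1 is asymptotic in $N$, and we have not computed the lowest
degree at which the ambiguity appears. It does not invalidate fits restricted
to a few polynomials. Nor does it exclude uniqueness from exact data on a
continuum of scales with resummed evolution, although c) shows that such an
inversion would be extremely unstable.

\item Both theorems concern the leading-power collinear term. Soft
rescattering, which complicates nucleon factorization at higher orders
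\cite{soft}, is not included.

\item Theorem 2 is a Born-level statement about amplitudes with their phases.
We make no claim about counting rates or about the sensitivity of the
analytic continuation to experimental errors.

\item Wide-angle virtual Compton scattering with a real final photon also has
two ratios. Whether it determines the DA remains open.
\end{itemize}

\end{document}
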